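# Minimal energy growth of exclusive J/ψ photoproduction for arbitrary unintegrated gluon distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the energy growth of the $\gamma p\to J/\psi\,p$ amplitude in $k_t$-factorization. They hold for every non-negative unintegrated gluon distribution (UGDF) that evolves linearly, and for any target. For the leading-logarithmic BFKL equation and a nonrelativistic meson, we find the necessary and sufficient condition for two values of the amplitude to come from such a UGDF. The smallest possible effective intercept rises with rapidity from one half of the BFKL intercept to its full value. A bound is also obtained for Gaussian wave functions. For evolution with the kinematic constraint, at fixed or running coupling, we derive a closed inequality for the amplitude itself. The proton data satisfy its fixed-coupling form for $\bar\alpha\lesssim0.25$. The published CMS data on lead fall below it for $\bar\alpha\ge0.2$, but not below the weaker running-coupling form.

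## I. Introduction

The energy dependence of exclusive $J/\psi$ photoproduction is one of the main observables in the search for gluon saturation. Cisek, Schäfer and Szczurek [1] calculated it in $k_t$-factorization for three UGDFs and compared the resulting $pp\to pJ/\psi\,p$ cross sections with LHCb data. The UGDF with nonlinear evolution did best. A power-law parametrization also worked, so the question of saturation remained open.

Later studies improved the calculation. Next-to-leading BFKL evolution was found to describe the proton data [2], although its perturbative stability was questioned [3]. The $\psi'/(J/\psi)$ ratio was proposed as a better discriminator [4]. Penttala and Royon [5] evolved a common initial condition with linear and nonlinear equations and found that the lead data [6,7] prefer the nonlinear one. Recent analyses include Refs. [8,9].

Each of these works uses a chosen initial condition or a parametrized family of them. The failure of a linear solution may therefore be a failure of its input. Input-independent bounds are known for the asymptotic intercept [10], but they do not constrain a finite energy interval.

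Here we remove the dependence on the input at finite energy. The main results are Eqs. (3.4), (3.15) and (3.17), which to our knowledge are new. A violation of one of them excludes the corresponding linear equation for all non-negative UGDFs at once.

The tools are borrowed. Bounding an operator through a positive test function goes back to Barta [11], and Eq. (3.4) is analogous to the Li–Yau inequality for the heat equation [12]. Its proof uses total positivity [13]. The form of the BFKL kernel on a finite interval is known [14], as is the use of exact gluon kinematics in impact factors [15].

## II. Photoproduction process $\gamma p\to J/\psi\,p$

Up to a constant, the imaginary part of the forward amplitude of Ref. [1] is $W^2A(x)$, with

$$
A(x)=\int_0^\infty d\kappa^2\,w(\kappa^2)\,\Phi(\kappa^2)\,f(x_g,\kappa^2),\qquad f=\frac{{\cal F}}{\kappa^2}\ge0 . \tag{2.1}
$$

Here ${\cal F}$ is the UGDF and $x=2m^2/W^2$, with $m$ the charm quark mass. We set $w=1$ at fixed coupling and $w=\bar\alpha(\kappa^2)$ at running coupling, where $\bar\alpha=3\alpha_S/\pi$. All integrals defining the amplitude and its evolution are assumed to converge.

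For a nonrelativistic meson [16] the impact factor is

$$
\Phi=\frac{1}{1+\xi}=1-u,\qquad \xi=\frac{\kappa^2}{m^2},\qquad u=\frac{\xi}{1+\xi}. \tag{2.2}
$$

Fermi motion is discussed in Sec. IV.

At leading logarithmic accuracy $x_g=x$. Beyond it a prescription is needed. The on-shell intermediate quarks have transverse momenta $\kappa$ and $0$, so the two gluons carry the fractions $(4m^2+2\kappa^2)/W^2$ and $2\kappa^2/W^2$. With the kinematic constraint we evaluate the UGDF at their mean,

$$
x_g=x(1+\xi)=\frac{x}{1-u}. \tag{2.3}
$$

The cross section is $\sigma\propto(1+\rho^2)A^2/B$, where $B$ is the diffraction slope and $\rho$ is the ratio of real to imaginary part. We call $\lambda=d\ln A/d\ln(1/x)$ the effective intercept. Constant factors, such as a constant skewness correction, drop out of all the bounds.

## III. Linear evolution and the energy dependence

### A. Leading-logarithmic equation

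With $t=\bar\alpha\ln(x_0/x)$, the BFKL equation [17] is $\partial_tf=Kf$, where

$$
Kf(\kappa^2)=\lim_{\epsilon\to0}\Big[\int_{|\ln(l^2/\kappa^2)|>\epsilon}\frac{dl^2\,f(l^2)}{|l^2-\kappa^2|}-2\ln\frac1\epsilon\,f(\kappa^2)\Big]. \tag{3.1}
$$

This operator is symmetric and its evolution preserves positivity. Its eigenfunctions $(\kappa^2)^{-1/2+i\nu}$ have eigenvalues $\chi(\nu)=2\psi(1)-2\,{\rm Re}\,\psi(\tfrac12+i\nu)$.

Let $u$ and $u'$ correspond to $\kappa^2$ and $l^2$. Then

$$
\frac{\Phi(l^2)}{\Phi(\kappa^2)}\,\frac{dl^2}{|l^2-\kappa^2|}=\frac{du'}{|u'-u|}, \tag{3.2}
$$

and the excluded interval is $|u'-u|<\epsilon u(1-u)$. Integration gives

$$
K\Phi=V\Phi,\qquad V=-\ln[u(1-u)]\ge\ln4 . \tag{3.3}
$$

Thus $\lambda/\bar\alpha$ is an average of $V$ with a positive weight, and $\lambda\ge\bar\alpha\ln 4$ for every UGDF.

The optimal statement is stronger. **For every non-negative input at $x_0$ and all $0\le t_1<t_2$,**

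$$
\boxed{\;\frac{A(t_2)}{A(t_1)}\ \ge\ \frac{h(t_2)}{h(t_1)},\qquad h(t)=\int_{-\infty}^{\infty}d\nu\,\frac{e^{t\chi(\nu)}}{\cosh\pi\nu}\;} \tag{3.4}
$$

**Conversely, every ratio allowed by Eq. (3.4) is produced by some non-negative input.** Inputs concentrated at one value of $\kappa$ are admitted, and equality holds for $\kappa=m$.

To prove this, put $\eta=\ln\xi$. Since $\Phi=(m/2\kappa)\int d\nu\,e^{i\nu\eta}/\cosh\pi\nu$, we have

$$
A(t)=\int d\kappa^2 f(x_0,\kappa^2)\,\frac{m}{2\kappa}\,U(t,\eta),\qquad U(t,\eta)=\int d\nu\,\frac{e^{i\nu\eta+t\chi(\nu)}}{\cosh\pi\nu}. \tag{3.5}
$$

As $h(t)=U(t,0)$, it suffices to show that $U>0$ and that $U(t_2,\eta)/U(t_1,\eta)$ does not decrease with $|\eta|$.

The impact factor and the eigenvalue have their poles at the same points. With $a_n=n+\frac12$ and $n\ge0$,

$$
\cosh\pi\nu=\prod_n\Big(1+\frac{\nu^2}{a_n^2}\Big),\qquad \chi(\nu)=4\ln2-\sum_n\frac{2}{a_n}\,\frac{\nu^2}{a_n^2+\nu^2}.
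$$

The integrand therefore factorizes into Laplace transforms:

$$
\frac{e^{t\chi(\nu)}}{\cosh\pi\nu}=16^t\prod_n\int_0^\infty dT\,e^{-\nu^2T}p_n(t,T), \tag{3.6}
$$

$$
p_n(t,T)=a_n^2\,e^{-2t/a_n-a_n^2T}J(2ta_nT),\qquad J(c)=\sum_{j\ge0}\frac{c^j}{(j!)^2}.
$$

Indeed, termwise integration gives the $n$-th factor as $\frac{a_n^2}{a_n^2+\nu^2}\exp\big[-\frac{2t}{a_n}\frac{\nu^2}{a_n^2+\nu^2}\big]$.

Each $p_n$ is a probability density with mean $(1+2t/a_n)/a_n^2$. These means are summable, so the convolution of all the $p_n$ is a probability distribution $P(t,T)$. Integrating over $\nu$ we obtain

$$
U(t,\eta)=16^t\int_0^\infty dT\,P(t,T)\sqrt{\frac\pi T}\;e^{-\eta^2/4T}>0 . \tag{3.7}
$$

A non-negative function $G(a,b)$ is called TP$_2$ if $G(a_1,b_1)G(a_2,b_2)\ge G(a_1,b_2)G(a_2,b_1)$ whenever $a_1<a_2$ and $b_1<b_2$. We use three standard facts [13]:

1. If $G$ and $H$ are TP$_2$, so is $\int db\,G(a,b)H(b,c)$.
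2. If a density $q$ is log-concave, then $q(T-T')$ is TP$_2$ in $(T,T')$.
3. Convolutions of log-concave densities are log-concave.

The zeros of the Bessel function $J_0$ are real, so $J(c)=I_0(2\sqrt c)=\prod_k(1+c/c_k)$ with all $c_k>0$. This product shows that $p_n$ is log-concave in $T$. It also shows that $p_n(t_2,T)/p_n(t_1,T)$ increases with $T$.

Now keep only the first $N$ factors in Eq. (3.6), and call the resulting functions $P_N$ and $U_N$. Change $t_1$ to $t_2$ in one factor at a time. At each step the convolution of the other factors is log-concave. By facts 1 and 2, the step multiplies $P_N$ by a non-decreasing function of $T$. Hence $P_N(t,T)$ is TP$_2$.

The function $e^{-\eta^2/4T}$ is TP$_2$ in $(T,|\eta|)$. By fact 1, $U_N$ is then TP$_2$ in $(t,|\eta|)$. The truncated products are bounded by $1/(1+4\nu^2)$, so $U_N\to U$ by dominated convergence. This proves Eq. (3.4).

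For the converse, an input concentrated at $\eta$ gives the ratio $U(t_2,\eta)/U(t_1,\eta)$, which is continuous in $\eta$. Equation (3.7) implies

$$
\int d\eta\,e^{\gamma\eta}\,U(t,\eta)=\frac{2\pi\,e^{t\chi(i\gamma)}}{\cos\pi\gamma},\qquad 0<\gamma<\tfrac12 .
$$

If the ratio were bounded, $e^{(t_2-t_1)\chi(i\gamma)}$ would be bounded too. But $\chi(i\gamma)\to\infty$ as $\gamma\to\frac12$. The ratio therefore takes every value above its minimum, which completes the proof.

In local form the result is

$$
\lambda\ge\bar\alpha\,\frac{h'(t)}{h(t)} . \tag{3.8}
$$

The function $h'/h$ increases, because its derivative is a variance of $\chi$. It starts at $2\ln2$, by Eq. (3.3), and tends to $4\ln2$.

### B. Kinematic constraint and running coupling

The leading-logarithmic equation is known to give too fast a growth. We therefore turn to the equation with the kinematic constraint [18], which is the small-$x$ part of the linear Kutak–Staśto equation [19] used in Ref. [1]:

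$$
\begin{aligned}
f(x,\kappa^2)=f^{(0)}(x,\kappa^2)+\bar\alpha(\kappa^2)\int_x^1\frac{d\zeta}{\zeta}\int dl^2\Big[&\frac{\theta(\kappa^2/\zeta-l^2)f(x/\zeta,l^2)-\frac{\kappa^2}{l^2}f(x/\zeta,\kappa^2)}{|l^2-\kappa^2|}\\
&+\frac{\kappa^2}{l^2}\,\frac{f(x/\zeta,\kappa^2)}{\sqrt{4l^4+\kappa^4}}\Big].
\end{aligned} \tag{3.9}
$$

We consider any non-negative solution, with $f=0$ for $x>1$. The driving term $f^{(0)}\ge0$ has arbitrary $\kappa$ dependence. We require only that it does not decrease as $x$ decreases. With the regulator of Eq. (3.1), the virtual terms add up to $-2\ln(1/\epsilon)f$.

Define the positive measure $d\mu_x(u)=d\kappa^2\,w\Phi\,f(x/(1-u),\kappa^2)$, whose total weight is $A(x)$. Insert Eq. (3.9) into Eq. (2.1), using Eq. (2.3).

In the real-emission term, let $u'$ describe the gluon attached to the quarks. Let the preceding gluon have variable $u$ and momentum fraction $x'/(1-u)$. With $z=x/x'$, the condition $\zeta<1$ and the step function become

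$$
1-u'>z(1-u),\qquad u'>zu .
$$

Using Eq. (3.2) and writing $g=\bar\alpha w$, we find the exact identity

$$
A(x)=A^{(0)}(x)+\int_x^1\frac{dx'}{x'}\int d\mu_{x'}(u)\,R(u,x/x'), \tag{3.10}
$$

$$
R(u,z)=\bar\alpha(u)\big[V(u)+2\ln(1-z)\big]+\frac1{w(u)}\int_{zu}^{1-z(1-u)}du'\,\frac{g(u')-g(u)}{|u'-u|}. \tag{3.11}
$$

Here $A^{(0)}$ is the contribution of the driving term. The kernel $R$ decreases with $z$, because the range of real emission shrinks. We now establish, in three cases, a bound of the form

$$
R(u,z)\ge\lambda_*+2\bar\alpha_0\ln(1-z). \tag{3.12}
$$

*Fixed coupling.* The last term in Eq. (3.11) vanishes, so $\lambda_*=\bar\alpha\ln4$ and $\bar\alpha_0=\bar\alpha$.

*Fixed coupling with an infrared cutoff.* Suppose all transverse momenta in Eqs. (2.1) and (3.9) are restricted to exceed $\kappa_0$. In units of $\bar\alpha$, the real term of $R$ decreases by at most $\int_0^{\kappa_0^2}dl^2\,\Phi(l^2)/[\Phi(\kappa^2)(\kappa^2-l^2)]$. The virtual loss decreases by at least $\int_0^{\kappa_0^2}dl^2/(\kappa^2-l^2)$. These integrals differ by $\ln(1+\kappa_0^2/m^2)$. Hence $\lambda_*=\bar\alpha\ln[4m^2/(m^2+\kappa_0^2)]$ and $\bar\alpha_0=\bar\alpha$.

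*Running coupling.* We take $w=\bar\alpha=1/(b\ell)$, with $\ell=L+\ln(1+\xi)$ and $L=\ln(m^2/\Lambda^2)$. Convexity of $1/\ell^2$ gives

$$
\frac{g(u')}{g(u)}-1\ge\frac2\ell\ln\frac{1-u'}{1-u}.
$$

Substitute $u'=z'u$ for $u'<u$, and $1-u'=z'(1-u)$ for $u'>u$. The last term of Eq. (3.11) is then at least $-2\bar\alpha I/\ell$, where

$$
I(\xi,z)=-\int_z^1\frac{dz'}{1-z'}\ln\big[z'\big(1+(1-z')\xi\big)\big].
$$

The logarithm has the sign of $z'\xi-1$. Therefore $I\le\max(0,I_*)$, where $I_*=I(\xi,0)=\pi^2/6+{\rm Li}_2(-\xi)$. Equation (3.12) follows with

$$
\bar\alpha_0=\frac1{bL},\qquad \lambda_*=\inf_\xi\frac{V-(2/L)\max(0,I_*)}{b\,[L+\ln(1+\xi)]}. \tag{3.13}
$$

For three flavours $b=3/4$. The choice $L=4$ corresponds to $\alpha_S(m^2)=0.35$, and we may then use

$$
\bar\alpha_0=\tfrac13,\qquad\lambda_*=0.26 . \tag{3.14}
$$

To verify the second value, we need both $F_0=1.805\ln(1+\xi)-\ln\xi-0.78$ and $F=F_0-I_*/2$ to be positive. The minimum of $F_0$ is $0.46$. The derivative $dF/d\eta=1.805\,u-1+\frac12\ln(1+\xi)$ is increasing. It equals $-0.088$ at $\xi=0.6$ and $0.0085$ at $\xi=0.7$, where $F=0.0146$. Thus $F>0.013$ everywhere.

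Finally, subtract Eq. (3.10) at $x_1$ from the same equation at $x_2<x_1$. The driving term contributes a non-negative amount. Applying Eq. (3.12), we obtain **an inequality that contains only the amplitude:**

$$
\boxed{\begin{aligned}
A(x_2)-A(x_1)\ \ge\ &\int_{x_2}^{x_1}\frac{dx}{x}A(x)\Big[\lambda_*+2\bar\alpha_0\ln\Big(1-\frac{x_2}{x}\Big)\Big]\\
&+2\bar\alpha_1\int_{x_1}^1\frac{dx}{x}A(x)\ln\frac{x-x_2}{x-x_1}
\end{aligned}} \tag{3.15}
$$

For fixed coupling without a cutoff, $\bar\alpha_1=\bar\alpha$, since the $z$ dependence of $R$ is then independent of $u$. In the other two cases we set $\bar\alpha_1=0$, which is allowed because $R$ decreases with $z$.

In the first case, the limit $x_2\to x_1$ gives

$$
\frac{dA}{d\ln(1/x)}+2\bar\alpha\int_0^1dz\,\frac{A(x)-A(x/z)}{1-z}\ \ge\ \bar\alpha\ln4\;A(x). \tag{3.16}
$$

The left-hand side vanishes for a constant amplitude. The kinematic constraint can thus slow the growth, but it cannot produce an extended plateau.

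Without the constraint, and with $x_g=x$, the kernel in Eq. (3.10) is $R(u,0)$. One then has simply $\lambda\ge\lambda_*$.

### C. Comparison of two energies

Put $Y=\ln(x_1/x)$ and $A_1=A(x_1)$. Suppose that $A$ does not decrease with $Y$ in the measured interval, which the data can check. Then, for $Y\ge Y_*$,

$$
\boxed{\;A(Y)\ge A_1\,e^{\mu(Y-Y_*)},\qquad \mu=\frac{\lambda_*}{1+d},\qquad d=\frac{\pi^2\bar\alpha_0}{3}\;} \tag{3.17}
$$

In all three cases one may take $Y_*=d/\lambda_*$. For fixed coupling without a cutoff, one may take the smaller value $Y_*=\ln2+{\rm Li}_2(\frac12)/\ln2=1.533$.

For the proof, let $k(Y)=-\ln(1-e^{-Y})$, so that $\int_0^Yk=\pi^2/6-{\rm Li}_2(e^{-Y})$. Dropping the last term of Eq. (3.15) and using monotonicity gives $A(Y)-A_1\ge\lambda_*\int_0^YA-d\,A(Y)$. Since $A\ge A_1$ on $[0,Y_*]$,

$$
(1+d)\,[A(Y)-A_1]\ge\lambda_*\int_{Y_*}^YA . \tag{3.18}
$$

Grönwall's lemma turns this into Eq. (3.17).

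For the smaller $Y_*$, apply Eq. (3.15) between $\ln2$ and $Y$, and drop only the region $x>x_1$:

$$
\begin{aligned}
A(Y)-A_1&\ge\lambda_*\int_{\ln2}^YA-2\bar\alpha\int_0^YdY'\,k(Y-Y')A(Y')+2\bar\alpha\int_0^{\ln2}dY'\,k(\ln2-Y')A(Y')\\
&\ge\lambda_*\int_{\ln2}^YA-d\,[A(Y)-A_1]-2\bar\alpha\,{\rm Li}_2(\tfrac12)A_1 .
\end{aligned}
$$

The integral over $[\ln2,Y_*]$ compensates the last term, and Eq. (3.18) follows again.

Equation (3.9) omits the non-singular part of the gluon splitting function. Its effect can be modelled by a rapidity delay [20], in which the integral term is evaluated at $xe^\tau$. The value $\tau=11/12$ reproduces the associated next-to-leading double poles in pure gluodynamics.

In this model we start the interval $\tau$ units later, and the same argument gives Eq. (3.18) with upper limit $Y-\tau$. Monotonicity implies $\int_{Y_*}^{Y-\tau}A\ge\int_{Y_*+\tau}^YA-\tau[A(Y)-A_1]$. Equation (3.17) therefore holds with

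$$
\mu=\frac{\lambda_*}{1+d+\tau\lambda_*},\qquad Y_*\to Y_*+\tau . \tag{3.19}
$$

## IV. $J/\psi$ wave function

We now include Fermi motion in the leading-logarithmic bound. In the dipole picture, the impact factor is

$$
\Phi(\kappa^2)\propto\frac1{\kappa^2}\int d^2r\,\Omega(r)\,[1-J_0(\kappa r)],
$$

where $\Omega$ is the photon–meson overlap. Assume that $\Omega$ is a positive superposition of Gaussians $e^{-r^2/4s}$.

This class contains the boosted Gaussian and Gaus-LC wave functions [21], for any values of their parameters. Their overlaps are positive combinations of $K_0(mr)$ and $rK_1(mr)$ multiplied by Gaussians, and both Bessel functions are themselves such superpositions. The impact factor is then a positive superposition of the functions $\Phi_G(s\kappa^2)$, where $\Phi_G(v)=(1-e^{-v})/v$.

For the whole class,

$$
\frac{A(t_2)}{A(t_1)}\ge\max\Big\{e^{c_G(t_2-t_1)},\ \frac34\,\frac{h(t_2)}{h(t_1)}\Big\},\qquad c_G\simeq1.13 . \tag{4.1}
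$$

The second entry follows from

$$
1\le(1+v)\Phi_G(v)\le\tfrac43
$$

and Eq. (3.4), applied with $m^2=1/s$. The lower inequality is $e^v\ge1+v$. For the upper one, the maximum occurs at $e^v=1+v+v^2$, where the function equals $1+v/(1+v+v^2)\le4/3$.

For the first entry, use the equivalent form of the kernel,

$$
Kf=\int\frac{d^2q}{\pi q^2}\big[f((\boldsymbol\kappa+\boldsymbol q)^2)-\theta(\kappa^2-q^2)f(\kappa^2)\big].
$$

Expanding the angular average of a Gaussian in powers of $v$ gives $Ke^{-v}=E(v)e^{-v}$, with $E={\rm Ei}(v)-2\gamma_E-2\ln v$. Since $\Phi_G(v)=\int_0^1ds'\,e^{-s'v}$,

$$
V_G\equiv\frac{K\Phi_G}{\Phi_G}=\frac{\int_0^ve^{-v'}E(v')\,dv'}{1-e^{-v}}
=\frac{(\gamma_E+\ln v)(1+2e^{-v})-e^{-v}{\rm Ei}(v)+2E_1(v)}{1-e^{-v}} . \tag{4.2}
$$

We define $c_G=\min V_G$, so that $\partial_tA\ge c_GA$.

The function $E$ decreases for $v<\ln2$ and increases afterwards, and $V_G'=(E-V_G)/(e^v-1)$. Hence $V_G$ has a single minimum, located where $E=V_G$. The pair $(E,V_G)$ equals $(1.042,1.136)$ at $v=1.3$ and $(1.180,1.135)$ at $v=1.4$. The minimum lies between these points, and to its right $V_G'<0.06$ on this interval. Thus $1.12<c_G<1.14$.

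The spin-rotation terms of the pure $S$-wave vertex in Ref. [1] are not included in this class. For any positive impact factor, the optimal rapidity-independent bound is $\lambda\ge\bar\alpha\inf(K\Phi/\Phi)$. The $\psi'$ is not covered, because its overlap has a node.

## V. Exclusive photoproduction in $pp$ collisions

The interference between the two photon emitters vanishes at Born level after azimuthal integration [22]. Neglecting it, the rapidity distribution is

$$
\frac{d\sigma}{dy}=n(y)\,\sigma(W_+)+n(-y)\,\sigma(W_-),\qquad W_\pm^2=M_V\sqrt s\,e^{\pm y}. \tag{5.1}
$$

The effective flux $n$ contains the Dirac and Pauli form factors and absorption, as in Ref. [1].

Let $G(y)$ be any of the lower bounds on $A(W_+)/A(W_0)$ derived above, where $W_0^2=M_V\sqrt s$. The evolution interval equals $y$. Both terms of Eq. (5.1) are positive, so

$$
\frac{d\sigma/dy\,(y)}{d\sigma/dy\,(0)}\ \ge\ \frac{n(y)}{2n(0)}\,\frac{B(W_0)}{B(W_+)}\,\frac{G(y)^2}{1+\rho^2(W_0)} . \tag{5.2}
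$$

This test requires neither a UGDF nor a model for subtracting the low-energy contribution.

## VI. Results

All numbers below are direct evaluations of the formulas above. They illustrate the bounds and are not a statistical analysis.

### A. Proton target

H1 finds $\sigma\propto W^\delta$ with $\delta\simeq0.67$ [23]. The slope parametrization of Ref. [1] gives $d\ln B/d\ln W\simeq0.13$. Together they imply $\lambda\simeq0.20$.

The leading-logarithmic equation then requires $\bar\alpha\lesssim0.15$ for a nonrelativistic meson and $\bar\alpha\lesssim0.18$ for Gaussian wave functions, whatever the input. With running coupling and no kinematic constraint, the bound $\lambda\ge0.26$ is violated already at HERA. These failures are more naturally attributed to missing subleading terms than to saturation.

Now include the constraint at fixed coupling. Let $A\propto x^{-\lambda}$ for $x<x_1$, and assume only $A\ge0$ elsewhere. Equation (3.16) gives

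$$
\lambda\ge\bar\alpha\Big[\ln4-2\psi(1+\lambda)+2\psi(1)+2\ln\Big(1-\frac{x}{x_1}\Big)\Big]. \tag{6.1}
$$

For $x\ll x_1$, the value $\lambda=0.20$ satisfies this condition when $\bar\alpha\lesssim0.25$. At $\bar\alpha=0.2$ the threshold is $\lambda=0.175$, or $\delta\simeq0.57$. A power law with a smaller exponent would exclude Eq. (3.9) at this coupling for every UGDF.

### B. Lead target

Linear evolution does not depend on the target, so the same bounds apply to coherent production on nuclei. The table gives the smallest allowed value of $[A(400\ {\rm GeV})/A(40\ {\rm GeV})]^2$, for $m=1.55$ GeV.

| Linear equation | Coupling | Lower bound |
|---|---|---|
| Leading logarithmic, from Eq. (3.3) | $\bar\alpha=0.2$ | 12.8 |
| Leading logarithmic, Gaussian wave functions | $\bar\alpha=0.2$ | 7.8 |
| Kinematic constraint | $\bar\alpha=0.2$ | 2.79 |
| Kinematic constraint | $\bar\alpha=0.3$ | 3.6 |
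| Constraint and delay $\tau=11/12$ | $\bar\alpha=0.2$ | 1.86 |
| Constraint and cutoff $\kappa_0=1$ GeV | $\bar\alpha=0.2$ | 1.43 |
| Constraint and running coupling | $\alpha_S(m^2)=0.35$ | 1.10 |

Over this interval CMS quotes $d\sigma/dW=(2.2\pm1.9)\times10^{-5}$ mb/GeV [6]. With the rounded value $\sigma\simeq0.02$ mb at 40 GeV, the cross section ratio is $1.40\pm0.34$. We identify it with the squared amplitude ratio, neglecting the energy dependence of $B$ and $\rho$.

This value lies below the first four entries by about four times its error or more. It does not significantly violate the last three. Corrections for electromagnetic dissociation are also reported to steepen the extracted energy dependence [9], so the comparison should be repeated with corrected data.

## VII. Conclusions

We have replaced the comparison of selected UGDFs by conditions that every non-negative, linearly evolving UGDF must satisfy. For the leading-logarithmic equation and a nonrelativistic meson, Eq. (3.4) completely solves the two-energy problem. Equation (4.1) extends the bound to Gaussian wave functions.

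With the kinematic constraint, the nonrelativistic amplitude obeys the closed inequality (3.15), for fixed or running coupling. This condition is necessary, but we have not shown it to be sufficient. It relies on the prescription (2.3) and on a driving term that does not decrease towards small $x$. The full next-to-leading kernel, the DGLAP and quark terms of Ref. [19], and the regulated kernel of Ref. [5] are not covered.

Any evolution that keeps the amplitude bounded must eventually violate these inequalities. Taken at face value, the published CMS data already do so for fixed-coupling evolution with the kinematic constraint, without cutoff or delay, at $\bar\alpha\ge0.2$. No change of the initial transverse momentum distribution can repair this. The weaker variants are not excluded, so we do not claim that saturation has been established.

## References

[1] A. Cisek, W. Schäfer and A. Szczurek, arXiv:1405.2253.

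[2] I. Bautista, A. Fernández Téllez and M. Hentschinski, Phys. Rev. D 94, 054002 (2016).

[3] A. Arroyo García, M. Hentschinski and K. Kutak, Phys. Lett. B 795, 569 (2019).

[4] M. Hentschinski and E. Padrón Molina, Phys. Rev. D 103, 074008 (2021); M. A. Peredo and M. Hentschinski, Phys. Rev. D 109, 014032 (2024).

[5] J. Penttala and C. Royon, arXiv:2411.14815.

[6] CMS Collaboration, Phys. Rev. Lett. 131, 262301 (2023).

[7] ALICE Collaboration, JHEP 10, 119 (2023).

[8] M. Hentschinski and R. Rangel Ramírez, arXiv:2508.11545.

[9] H. Mäntysaari, H. Roch, B. Schenke, C. Shen and W. Zhao, arXiv:2606.20362.

[10] J. C. Collins and J. Kwieciński, Nucl. Phys. B 316, 307 (1989).

[11] J. Barta, C. R. Acad. Sci. Paris 204, 472 (1937).

[12] P. Li and S.-T. Yau, Acta Math. 156, 153 (1986).

[13] S. Karlin, *Total Positivity* (Stanford University Press, 1968); J. Keilson and U. Sumita, Can. J. Stat. 10, 181 (1982).

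[14] G. Marchesini and E. Onofri, JHEP 07, 031 (2004).

[15] A. Białas, H. Navelet and R. Peschanski, Nucl. Phys. B 603, 218 (2001).

[16] M. G. Ryskin, Z. Phys. C 57, 89 (1993).

[17] E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP 45, 199 (1977); I. I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. 28, 822 (1978).

[18] B. Andersson, G. Gustafson and J. Samuelsson, Nucl. Phys. B 467, 443 (1996); J. Kwieciński, A. D. Martin and P. J. Sutton, Z. Phys. C 71, 585 (1996).

[19] J. Kwieciński, A. D. Martin and A. M. Staśto, Phys. Rev. D 56, 3991 (1997); K. Kutak and A. M. Staśto, Eur. Phys. J. C 41, 343 (2005).

[20] C. R. Schmidt, Phys. Rev. D 60, 074003 (1999); J. R. Forshaw, D. A. Ross and A. Sabio Vera, Phys. Lett. B 455, 273 (1999).

[21] H. Kowalski, L. Motyka and G. Watt, Phys. Rev. D 74, 074016 (2006).

[22] W. Schäfer and A. Szczurek, Phys. Rev. D 76, 094014 (2007).

[23] H1 Collaboration, Eur. Phys. J. C 73, 2466 (2013).
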